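\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{cora}{Corollary A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Def}{\underline{\mathrm{Def}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mappro}{\mathrm{Map}_{\mathbf{pro}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\thick}{\mathbf{thick}}
\newcommand{\per}{\mathbf{per}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Bnu}{B^\sharp_{\mathrm{nu}}}
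\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The derived deformation theory of an arbitrary module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Koszul duality formula for the space of noncommutative derived deformations of a module $X$ over a differential graded algebra, with no hypothesis on $X$. The formula holds over any ground ring or ring spectrum, and along any nilpotent extension, which need not be connective, finite or split. The controlling object is the derived endomorphism algebra of a large direct sum of shifts of $X$. This corrects and extends a prorepresentability theorem of Booth, and removes the boundedness hypotheses from results of Lurie and Efimov--Lunts--Orlov. For bounded above modules and for perfect modules we give formulas involving only the endomorphisms of $X$ itself. We show that prorepresentability by a pro-Artinian dga is not detected by the Ext algebra. Finally, we prove Booth's conjecture on the universal prodeformation of a point.
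\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $A$ be a dg-$k$-algebra, and let $X$ be an $A$-module with endomorphism dga $E$. Here and below, tensor products and endomorphisms are derived. A deformation of $X$ over an augmented dga $\Gamma$ is an $A$-$\Gamma$-bimodule $M$ together with an equivalence $M\otimes_\Gamma k\simeq X$. Deformations form a space $\Def_A(X)(\Gamma)$, and one expects Koszul duality to compute it. The first main theorem of \cite{Boo22} asserts that, in characteristic zero and for $\Gamma$ connective Artinian local,
\begin{equation}\label{booth}
\Def_A(X)(\Gamma)\simeq\Mappro(\Bnu E,\Gamma),
\end{equation}
where the pro-Artinian dga $\Bnu E$ is the continuous dual of the nonunital bar construction. By bar-cobar duality, the right hand side is the space of algebra maps from $\Gamma^!\coloneqq\End_\Gamma(k)$ to $E$.

Formula \eqref{booth} is stated for all $X$, but it needs a hypothesis. If $X$ is unbounded above, twisting $X\otimes\Gamma$ by a Maurer--Cartan element can produce a module whose derived reduction is not $X$. Indeed, two modules with the same $E$ can have different deformation functors (\ref{firstex}).

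Our main result is that a formula of the same shape holds for every $X$, once $k$ is replaced by a sufficiently large module $V$. The other restrictions in \eqref{booth} disappear at the same time. We work over any commutative ring or ring spectrum $\Lambda$, and deform an $A$-$K$-bimodule $X$ along a map of $\Lambda$-algebras $\Gamma\to K$. The \textbf{nilpotent} maps (\ref{nildef}) include all surjections of dgas with nilpotent kernel. A $K$-module $V$ is \textbf{large} for $\Gamma$ if its thick closure contains $K$ and $K\otimes_\Gamma V$. Large modules always exist (\ref{largeex}).

\begin{thma}[\ref{main}]
Let $\Gamma\to K$ be a nilpotent map and let $V$ be large for $\Gamma$. For every algebra $A$ and every $A$-$K$-bimodule $X$, the natural map
$$\Def_A(X)(\Gamma)\longrightarrow\Map_{\End_K(V)/}\big(\End_\Gamma(V),\,\End_A(X\otimes_KV)\big)$$
is an equivalence. For an arbitrary map $\Gamma\to K$, the same conclusion holds if and only if $-\otimes_\Gamma K$ is comonadic.
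\end{thma}

For Artinian dgas over a field, one choice of $V$ works for all $\Gamma$.

\begin{cora}[\ref{largeex}, \ref{rep}]
Let $V$ be the graded vector space of countably infinite dimension in every degree, and put $R\coloneqq\End_k(V)$. The functor $\Gamma\mapsto\End_\Gamma(V)$ embeds Artinian local dgas, connective or not and taken up to quasi-isomorphism, fully faithfully into the opposite of the $\infty$-category of $R$-augmented dgas. For every $A$ and $X$, the functor $\Def_A(X)$ is represented there by $\End_A(X\otimes V)\times R$.
\end{cora}

If one puts $V=k$ instead, this opposite category becomes the homotopy theory of pro-Artinian dgas, and the representing object becomes $\Bnu E$. So Corollary A is \eqref{booth} with scalars replaced by infinite matrices. Our next two theorems describe when the matrices can be removed. The first extends the valid bounded case of \eqref{booth} to mixed characteristic and to general residue rings; see \ref{artdef} for the terminology.

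\begin{thmb}[\ref{bounded}]
Let $\Gamma\to K$ be connective Artinian and suppose that $H^i(X)=0$ for $i\gg0$. Then there is a natural equivalence
$$\Def_A(X)(\Gamma)\simeq\Map_{K^\op/}\big(\End_\Gamma(K),\End_A(X)\big).$$
\end{thmb}

For perfect modules, the object $\Bnu E$ still determines the deformation functor, even when it does not prorepresent it. One has to evaluate it on approximations to $\Gamma$. Let $C$ run over the finite-dimensional sub-dg-coalgebras of the bar construction $B\Gamma$, and let $\widehat{\Omega C}$ be the pro-Artinian completion of the cobar construction. Call $X$ \textbf{self-small} if $E\otimes W\to\Hom_A(X,X\otimes W)$ is a quasi-isomorphism for all graded vector spaces $W$. Perfect modules are self-small.

\begin{thmc}[\ref{selfsmall}]
Let $k$ be any field. There is a natural map
$$\varinjlim_C\Mappro(\Bnu E,\widehat{\Omega C})\simeq\varinjlim_C\Map(C^*,E)\longrightarrow\Def_A(X)(\Gamma).$$
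It is an equivalence for all nilpotent augmented dgas $\Gamma$ if and only if $X$ is self-small.
\end{thmc}

The pro-object $\{C^*\}$ is the continuous Koszul dual $B^\sharp\Gamma$. So Theorem C is \eqref{booth} with the continuous dual moved from $E$ to $\Gamma$. For perfect $X$ there is a version over any ground ring over which $K$ is perfect (\ref{perfect}).

One might hope that \eqref{booth} itself holds for a perfect module as soon as its positive Ext classes are nilpotent. This is false, and in fact no condition on the Ext algebra is equivalent to \eqref{booth}.

\begin{thmd}[\ref{nogo}]
Over every field there are perfect modules $X$ and $X'$, over dgas $A$ and $A'$, whose graded Ext algebras are isomorphic and satisfy $(\mathrm{Ext}^{>0})^4=0$, with the following property. On connective Artinian local dgas, \eqref{booth} holds for $X'$, but no pro-Artinian dga prorepresents $\Def_A(X)$.
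\end{thmd}

In \S7 we turn to one-dimensional modules. We prove \cite[Conjecture 7.2.4]{Boo22}, which predicts that the universal framed prodeformation is induced by the Koszul double dual. We also remove the connectivity, finiteness and characteristic hypotheses from Theorems B and C of \cite{Boo22}.

The closest earlier results are due to Lurie and to Efimov--Lunts--Orlov. Over any field, and for connective Artinian $\Gamma$, Lurie identifies $\Map(\Gamma^!,E)$ with the formal moduli problem generated by $\Def_A(X)$. He identifies it with $\Def_A(X)$ itself when $X$ is connective for a left complete t-structure \cite[5.2.8, 5.2.14]{Lur11}. Efimov--Lunts--Orlov prove groupoid-valued statements under boundedness hypotheses \cite{ELO09,ELO10}. Thus Theorem B is essentially known when $\Lambda=K$ is a field, and our proof of it follows Lurie's strategy. These authors were also aware that unbounded modules behave badly, and we claim no novelty for the phenomenon in \ref{firstex}. One can avoid it by changing the moduli problem to one of the second kind \cite{BL23,Pri25}; we keep the ordinary derived category. Non-Artinian nilpotent bases are studied in the commutative setting in \cite{MA26}.

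Our nilpotent maps are the associative version of Mathew's descendable maps, and \S3.1 adapts his arguments \cite[\S3]{Mat16}. Encoding descent data by homomorphisms is familiar from the theory of comatrix corings \cite{EG03}. The use of infinite sums of an object as a substitute for a topology on its endomorphism ring appears in \cite{PS21}; see also \cite{LS26} for modules over column-finite matrices. The proof of Theorem C uses the Morita theory of Dwyer--Greenlees \cite{DG02} and the finite presentation methods of To\"en--Vaqui\'e \cite{TV07}.

\section{Notation and conventions}

We fix a commutative ring spectrum $\Lambda$. An \textbf{algebra} is an associative algebra in $\Lambda$-modules. When $\Lambda$ is an ordinary ring, this means a dg-$\Lambda$-algebra up to quasi-isomorphism. The letter $k$ denotes a field of any characteristic, and ``over $k$'' means that $\Lambda=K=k$. We work with $\infty$-categories, so all operations are derived unless we specify strict models. Unadorned tensor products are over $\Lambda$. Gradings are cohomological: an object is \textbf{connective} if $H^i=0$ for $i>0$, and \textbf{bounded above} if $H^i=0$ for $i\gg0$.

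We write $D(A)$ for left $A$-modules, $D(A,\Gamma)$ for $A$-$\Gamma$-bimodules, and $\per(A,\Gamma)$ for the perfect (that is, compact) bimodules. In particular $D(\Lambda,\Gamma)$ is the category of right $\Gamma$-modules. To compare with \cite{Boo22}, where modules are right modules, replace $A$ by $A^\op$. The core of $\mathcal C$ is $\mathcal C^\simeq$. Between algebras, $\Map$ is the space of algebra maps, and the subscripts $R/$ and $/K$ indicate maps under $R$ and over $K$.

We will use the following standard facts.

\begin{enumerate}
\item[(F1)] For $Y\in D(A)$ and an algebra $G$, the fibre of $D(A\otimes G)^\simeq\to D(A)^\simeq$ over $Y$ is $\Map(G,\End_A(Y))$ \cite[\S4.7.1]{Lur17}. Hence, given $R\to G$ and $Y\in D(A\otimes R)$, the fibre of $D(A\otimes G)^\simeq\to D(A\otimes R)^\simeq$ over $Y$ is $\Map_{R/}(G,\End_A(Y))$.

\item[(F2)] A left adjoint $L$ is comonadic if and only if it is conservative and every $L$-split cosimplicial object has a limit which $L$ preserves. Suppose that $L\simeq L'\Phi$, where $L$ and $L'$ are comonadic with right adjoints $\rho$ and $\rho'$. If the canonical map $\Phi\rho\to\rho'$ is an equivalence, then so is $\Phi$. These are the duals of \cite[4.7.3.5, 4.7.3.16]{Lur17}.

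\item[(F3)] Every algebra is a filtered colimit of compact algebras. A compact algebra is smooth, meaning perfect as a bimodule over itself. Taking perfect modules commutes with filtered colimits of algebras. See \cite[\S2]{TV07}, and \cite[\S3]{AG14} for ring spectra. If a compact object lies in the localising subcategory generated by a compact object $P$, then it lies in $\thick(P)$ \cite[2.2]{Nee92}.

\item[(F4)] Work over $k$. For an augmented dga $T$, the bar resolution gives a natural equivalence $T^!\coloneqq\End_T(k)\simeq(BT)^*$. If $T$ is connective Artinian local, then $(BT)^*\cong\Omega(T^*)$. The pro-Artinian dga $B^\sharp T$ is the system of duals of the finite-dimensional sub-dg-coalgebras of $BT$. The functor $B^\sharp$ is an anti-equivalence from augmented dgas to the homotopy theory of pro-Artinian dgas, with inverse $\{P_\alpha\}\mapsto\Omega(\varinjlim P_\alpha^*)$. The functor $\varprojlim$ from pro-Artinian to augmented dgas is right Quillen and preserves weak equivalences. See \cite[\S\S6, 9]{Pos11} and \cite[\S\S3.1, 3.2, 4.1]{Boo22}.
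\end{enumerate}

We write $\Mappro$ for derived mapping spaces of pro-Artinian dgas. For a unital dga $E$ one has $\Bnu E\cong B^\sharp(E\times k)$, so (F4) gives
\begin{equation}\label{translate}
\Mappro(\Bnu E,B^\sharp T)\simeq\Map(T,E),\qquad\Mappro(\Bnu E,\Gamma)\simeq\Map(\Gamma^!,E)
\end{equation}
for $T$ augmented and $\Gamma$ connective Artinian local.

\section{Descent}

In this section we fix a map of algebras $\Gamma\to K$, and write $L$ for the functor $-\otimes_\Gamma K:D(\Lambda,\Gamma)\to D(\Lambda,K)$. We show that $L$ is comonadic when the map is nilpotent. We then show that descent data for $L$ can be described as modules over an algebra.

\subsection{Nilpotent maps}

Let $I$ be the fibre of $\Gamma\to K$, regarded as a $\Gamma$-bimodule, and let $I^n$ be its $n$th tensor power over $\Gamma$.

\begin{defn}\label{nildef}
The map $\Gamma\to K$ is \textbf{nilpotent} if the bimodule map $I^n\to\Gamma$ is null for some $n$.
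\end{defn}

\begin{lem}\label{nillem}
The following are equivalent:
\begin{enumerate}
\item $\Gamma\to K$ is nilpotent.
\item $\Gamma$ lies in the thick subcategory of $D(\Gamma,\Gamma)$ generated by the $K$-$\Gamma$-bimodules.
\item $\Gamma$ lies in the thick subcategory of $D(\Gamma,\Gamma)$ generated by the $\Gamma$-$K$-bimodules.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry it is enough to compare (1) and (2). Applying $I\to\Gamma$ to the leftmost factor gives maps $I^{j+1}\to I^j$ with cones $K\otimes_\Gamma I^j$. So the cone of $I^n\to\Gamma$ is an iterated extension of $K$-$\Gamma$-bimodules. If this map is null then $\Gamma$ is a retract of its cone, which proves (2).

Conversely, say that a bimodule $N$ has exponent $n$ if $I^n\otimes_\Gamma N\to N$ is null. A $K$-$\Gamma$-bimodule has exponent $1$, because the action splits $N\to K\otimes_\Gamma N$. Exponents pass to shifts and retracts. Let $N'\to N\to N''$ be a triangle whose outer terms have exponents $a$ and $b$. Then $I^b\otimes_\Gamma N\to N$ lifts to $N'$. By naturality, the restriction of this lift to $I^{a+b}\otimes_\Gamma N$ factors through the null map $I^a\otimes_\Gamma N'\to N'$. So $N$ has exponent $a+b$. Hence the bimodules having an exponent form a thick subcategory, and (2) implies (1).
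\end{proof}

\begin{ex}
A strict surjection of dgas with nilpotent kernel $\mathfrak m$ is nilpotent, since the quotients $\mathfrak m^j/\mathfrak m^{j+1}$ are $K$-bimodules. This covers Artinian local dgas in arbitrary degrees, square-zero extensions by arbitrary complexes, and the map from an Artinian ring to its semisimple quotient.
\end{ex}

\begin{lem}\label{nildescent}
Suppose that $\Gamma\to K$ is nilpotent.
\begin{enumerate}
\item The functor $L$ is comonadic.
\item If $M\in D(A,\Gamma)$ and $M\otimes_\Gamma K\in\per(A,K)$, then $M\in\per(A,\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $N$ is a $K$-$\Gamma$-bimodule then $-\otimes_\Gamma N$ factors through $L$. By \ref{nillem}(2), $LM=0$ therefore implies $M=0$, so $L$ is conservative. Let $M^\bullet$ be $L$-split. Then $M^\bullet\otimes_\Gamma N$ is split for each such $N$, so $L$ preserves its limit. The cosimplicial objects whose limits $L$ preserves form a thick subcategory, which hence contains $M^\bullet$. Now (F2) gives (1).

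For (2), consider the $\Gamma$-bimodules $N$ for which the functor $\Hom_{D(A,\Gamma)}(M,-\otimes_\Gamma N)$ preserves direct sums. They form a thick subcategory. It contains every $\Gamma$-$K$-bimodule, since for these the functor is $\Hom_{D(A,K)}(M\otimes_\Gamma K,-\otimes_\Gamma N)$. By \ref{nillem}(3) it contains $\Gamma$, so $M$ is compact.
\end{proof}

\subsection{Large modules}

\begin{defn}
A module $V\in D(K)$ is \textbf{large} for $\Gamma$ if both $K$ and $K\otimes_\Gamma V$ lie in the thick subcategory $\thick(V)$ of $D(K)$.
\end{defn}

\begin{ex}\label{largeex}
Given a set of algebras over $K$, let $V$ be the sum of all the modules $K\otimes_{\Gamma_1}K\otimes_{\Gamma_2}\cdots\otimes_{\Gamma_n}K$, where $n\geq0$ and the $\Gamma_j$ belong to the set. For each $\Gamma$ in the set, $K$ and $K\otimes_\Gamma V$ are summands of $V$. So $V$ is large for all of them.

Over $k$, let $V$ have countably infinite dimension in every degree. Every graded vector space of countable dimension is a summand of $V$. Hence $V$ is large for every augmented dga of countable dimension, and in particular for every Artinian local dga.
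\end{ex}

\begin{lem}\label{morita}
Let $T$ be an algebra, let $V\in D(T)$, and put $G\coloneqq\End_T(V)$.
\begin{enumerate}
\item For $W\in\thick(V)$ and any right $T$-module $N$, the evaluation map
$$N\otimes_TW\to\Hom_G\big(\Hom_T(W,V),\,N\otimes_TV\big)$$
is an equivalence.
\item If $T\in\thick(V)$, then $-\otimes_TV:D(\Lambda,T)\to D(G)$ is fully faithful.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (1) are exact in $W$, and the map is an equivalence for $W=V$. For $W=T$ it is the unit of the adjunction $-\otimes_TV\dashv\Hom_G(V,-)$, which gives (2).
\end{proof}

For any $V\in D(K)$, put $R\coloneqq\End_K(V)$ and $\Gamma^!_V\coloneqq\End_\Gamma(V)$. Restriction of scalars gives an algebra map $R\to\Gamma^!_V$. For each algebra $A$ we obtain a commutative square
\begin{equation}\label{square}
\begin{tikzcd}[column sep=large]
D(A,\Gamma)\ar[r,"-\otimes_\Gamma V"]\ar[d,"-\otimes_\Gamma K"']&D(A\otimes\Gamma^!_V)\ar[d,"\mathrm{res}"]\\
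D(A,K)\ar[r,"-\otimes_KV"]&D(A\otimes R).
\end{tikzcd}
\end{equation}

\begin{prop}\label{cartesian}
Let $V$ be large for $\Gamma$. The square \eqref{square} with $A=\Lambda$ is cartesian if and only if $L$ is comonadic.
\end{prop}
\begin{proof}
The idea is that largeness makes $\Gamma^!_V$ a perfect $R$-module, so that coinduction along $R\to\Gamma^!_V$ is a tensor product.

By \ref{morita}(2) the bottom functor is fully faithful. So the pullback of the square is the full subcategory $\mathcal D\subseteq D(\Gamma^!_V)$ of modules whose restriction to $R$ lies in its essential image. Let $\Phi:D(\Lambda,\Gamma)\to\mathcal D$ and $L':\mathcal D\to D(\Lambda,K)$ be the induced functors, so that $L\simeq L'\Phi$. The right adjoint $\rho$ of $L$ is restriction along $\Gamma\to K$, and the right adjoint of $\mathrm{res}$ is $\Hom_R(\Gamma^!_V,-)$.

Let $N$ be a right $K$-module. The $R$-linear map $N\otimes_\Gamma V\to N\otimes_KV$ is adjoint to a map
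$$\beta_N:N\otimes_\Gamma V\to\Hom_R(\Gamma^!_V,N\otimes_KV).$$
Put $W\coloneqq K\otimes_\Gamma V$. Then $N\otimes_KW\simeq N\otimes_\Gamma V$, and $\Hom_K(W,V)\simeq\Gamma^!_V$ as left $R$-modules. Under these identifications $\beta_N$ is the evaluation map of \ref{morita}(1) for $T=K$. Since $W\in\thick(V)$, it is an equivalence. In particular its target lies in $\mathcal D$. Hence $L'$ has a right adjoint $\rho'$, and $\beta$ is the canonical map $\Phi\rho\to\rho'$.

Next we check that $L'$ is comonadic. It is clearly conservative. Let $Y^\bullet$ be an $L'$-split cosimplicial object of $\mathcal D$, with limit $Y$ in $D(\Gamma^!_V)$. Restriction preserves limits, and every functor preserves split limits, so $\mathrm{res}(Y)\simeq(\varprojlim L'Y^\bullet)\otimes_KV$. Thus $Y$ lies in $\mathcal D$ and $L'$ preserves this limit.

If $L$ is comonadic, then $\Phi$ is an equivalence by (F2). Conversely, if $\Phi$ is an equivalence then $L\simeq L'\Phi$ is comonadic.
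\end{proof}

\section{Deformations and representability}

In this section we prove Theorem A and interpret it as a representability statement. We then show that for bounded above modules and connective Artinian bases one may take $V=K$.

\subsection{The comparison map}

\begin{defn}
Let $X\in D(A,K)$ and let $\Gamma\to K$ be a map of algebras. The \textbf{space of deformations} $\Def_A(X)(\Gamma)$ is the fibre of $D(A,\Gamma)^\simeq\to D(A,K)^\simeq$ over $X$.
\end{defn}

For $V\in D(K)$, put $E_V\coloneqq\End_A(X\otimes_KV)$. Take cores in \eqref{square} and pass to vertical fibres. By (F1), we obtain the \textbf{comparison map}
$$\theta_V:\Def_A(X)(\Gamma)\to\Map_{R/}(\Gamma^!_V,E_V).$$
When $V=K$ we have $R=K^\op$, and we drop $V$ from the notation.

Bimodules are the same as $\Lambda$-linear colimit-preserving functors $D(\Gamma)\to D(A)$ \cite[\S4.8.4]{Lur17}. In these terms, a deformation is an extension of $X\otimes_K-$ along the restriction functor $D(K)\to D(\Gamma)$, and $\theta_V$ records the effect of this extension on the endomorphisms of $V$. This description shows that \eqref{square} and $\theta_V$ are natural in $\Gamma$. They are also natural under composition with $\Lambda$-linear colimit-preserving functors $D(A)\to D(A')$.

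\subsection{Representability}

\begin{thm}\label{main}
Let $\Gamma\to K$ be a map of algebras and let $V$ be large for $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $-\otimes_\Gamma K:D(\Lambda,\Gamma)\to D(\Lambda,K)$ is comonadic.
\item $\theta_V$ is an equivalence for every algebra $A$ and every $X\in D(A,K)$.
\end{enumerate}
Both hold if $\Gamma\to K$ is nilpotent.
\end{thm}
\begin{proof}
For $A=\Lambda$, the square \eqref{square} consists of $\Lambda$-linear colimit-preserving functors. The square for general $A$ is obtained from it by taking left $A$-module objects, an operation which preserves pullbacks. If (1) holds, then all of these squares are cartesian by \ref{cartesian}. Taking cores and fibres gives (2).

Conversely, (2) says that the functor $\Phi:D(\Lambda,\Gamma)\to\mathcal D$ from the proof of \ref{cartesian} induces an equivalence on spaces of $A$-module objects for every $A$. For $A=\Lambda$ these are the spaces of objects. For $A$ the algebra of upper triangular $2\times2$ matrices over $\Lambda$, they are the spaces of arrows. Hence $\Phi$ is an equivalence, and \ref{cartesian} gives (1). The last statement is \ref{nildescent}(1).
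\end{proof}

Suppose that $A\to K$ is a map of algebras, so that $K\in D(A,K)$. Following \cite[\S6.1]{Boo22}, the space $\Def^\fr_A(K)(\Gamma)$ of \textbf{framed deformations} is the fibre of $\Def_A(K)(\Gamma)\to\Def_\Lambda(K)(\Gamma)$ over the trivial deformation $\Gamma$.

\begin{lem}\label{framed}
For any $\Gamma\to K$ there is a natural equivalence $\Map_{/K}(A,\Gamma)\simeq\Def^\fr_A(K)(\Gamma)$. It sends $f$ to the bimodule $\Gamma$, with $A$ acting through $f$.
\end{lem}
\begin{proof}
Interchange the two fibres in the definition. A framed deformation is then an $A$-action on the right $\Gamma$-module $\Gamma$ lifting the given action on the right $K$-module $K$. These modules have endomorphism algebras $\Gamma$ and $K$, so the claim follows from (F1).
\end{proof}

Put $S\coloneqq\End_\Lambda(V)$, and let $\mathcal P_V$ be the opposite of the $\infty$-category of factorisations $R\to G\to S$ of the canonical algebra map. Then $\Gamma\mapsto\Gamma^!_V$ is a covariant functor from algebras over $K$ to $\mathcal P_V$.

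\begin{cor}[Representability]\label{rep}
Consider the nilpotent maps $\Gamma\to K$ for which $V$ is large. On these, the functor $\Gamma\mapsto\Gamma^!_V\in\mathcal P_V$ is fully faithful, and for every $A$ and $X$ there is a natural equivalence
$$\Def_A(X)(\Gamma)\simeq\Map_{\mathcal P_V}(E_V\times S,\Gamma^!_V).$$
\end{cor}
\begin{proof}
A map $\Gamma^!_V\to E_V\times S$ under $R$ and over $S$ is the same as a map $\Gamma^!_V\to E_V$ under $R$. So the displayed equivalence is \ref{main}. Now let $A\to K$ be any map, and apply \ref{main} to $X=K$, first over $A$ and then over $\Lambda$. Taking fibres and using \ref{framed} gives an equivalence
$$\Map_{/K}(A,\Gamma)\simeq\Def^\fr_A(K)(\Gamma)\simeq\Map_{\mathcal P_V}(A^!_V,\Gamma^!_V).$$
Tensoring with the bimodule associated to $f:A\to\Gamma$ is restriction of scalars along $f$. Hence this equivalence is the map induced by the functor $(-)^!_V$.
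\end{proof}

\subsection{Bounded above modules}

\begin{defn}\label{artdef}
Let $\mathcal F\subseteq D(\Gamma)$ be the smallest class which contains $K[n]$ for all $n\geq0$ and is closed under extensions and retracts. Say that $\Gamma\to K$ is \textbf{connective Artinian} if $\Gamma$ and $K$ are connective and the fibre $I$ lies in $\mathcal F$.
\end{defn}

\begin{ex}
Suppose that $\Lambda$ and $\Gamma$ are connective, that $H^*(\Gamma)$ has finite length as a left $H^0(\Gamma)$-module, and that $K$ is the quotient of $H^0(\Gamma)$ by its radical. Then $I$ is a finite extension of nonnegative shifts of simple modules, and each simple module is a summand of $K$. So $\Gamma\to K$ is connective Artinian. This includes the test objects of \cite{Boo22}, both local and multi-pointed, and maps such as $\Z/p^n\to\mathbb F_p$.
\end{ex}

\begin{thm}\label{bounded}
Let $\Gamma\to K$ be connective Artinian and let $X\in D(A,K)$. Then
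$$\theta:\Def_A(X)(\Gamma)\to\Map_{K^\op/}(\Gamma^!,E)$$
is an inclusion of connected components. If $X$ is bounded above, it is an equivalence.
\end{thm}
\begin{proof}
Take $V=K$ in \eqref{square}, so that the bottom functor is an equivalence. The top functor has right adjoint $\Hom_{\Gamma^!}(K,-)$, and the unit and counit can be computed after forgetting the action of $A$. Since $\Gamma\in\mathcal F\subseteq\thick(K)$, the unit is an equivalence by \ref{morita}(2). This proves the first claim. For the second, it is enough to show that the counit is an equivalence at every bounded above $Y\in D(\Gamma^!)$.

For $N\in D(\Gamma)$ put
$$Y(N)\coloneqq\Hom_{\Gamma^!}\big(\Hom_\Gamma(N,K),Y\big).$$
This is covariant and exact in $N$, with $Y(K)\simeq Y$ and $Y(\Gamma)\simeq\Hom_{\Gamma^!}(K,Y)$. If $H^{>n}(Y)=0$, then $H^{>n}Y(N)=0$ for all $N\in\mathcal F$. Taking $N=\Gamma$ shows that $Y(\Gamma)$ is bounded above. Taking $N=I$ shows that $H^nY(\Gamma)\to H^n(Y)$ is surjective. In particular, a bounded above $Y$ with $Y(\Gamma)=0$ must vanish.

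Let $Z$ be the cone of the counit $Y(\Gamma)\otimes_\Gamma K\to Y$. It is bounded above, because $\Gamma$ and $K$ are connective. It satisfies $Z(\Gamma)=0$, because the unit is an equivalence. Hence $Z=0$.
\end{proof}

By \eqref{translate}, it follows that \eqref{booth} holds over any field, for any dga $A$ and any bounded above $X$.

\section{Perfect modules}

In this section we remove the boundedness hypothesis from $X$, and the connectivity and finiteness hypotheses from $\Gamma$, when $X$ is perfect. Koszul duality is a localisation over a smooth base, so we approximate $\Gamma$ by smooth algebras. Nilpotence will ensure that the localisation loses nothing in the colimit.

\subsection{Smooth approximations}

Throughout this subsection, $K$ is perfect as a $\Lambda$-module and $\Gamma\to K$ is nilpotent. For example, one can take $\Lambda=\Z$ and $K=\mathbb F_p$. Write $\Gamma\simeq\varinjlim_i\Gamma_i$ as a colimit of compact algebras over a filtered poset. Each $\Gamma_i$ maps to $K$, and we obtain an inverse system of algebras $\Gamma_i^!=\End_{\Gamma_i}(K)$ under $K^\op$.

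\begin{lem}\label{stage}
For each $i$, the left $\Gamma_i$-module $K$ is perfect. Moreover, there is $j\geq i$ such that $\Gamma_j\in\thick(K\otimes\Gamma_j)$ inside $D(\Gamma_i,\Gamma_j)$.
\end{lem}
\begin{proof}
By (F3) we have $\Gamma_i\in\thick(\Gamma_i\otimes\Gamma_i)$ as bimodules. Applying $-\otimes_{\Gamma_i}K$ gives $K\in\thick(\Gamma_i\otimes K)\subseteq\thick(\Gamma_i)$, which is the first claim.

Thus $\Gamma_i$ and $K\otimes\Gamma_i$ lie in $\per(\Gamma_i,\Gamma_i)$, and their base changes $\Gamma$ and $K\otimes\Gamma$ lie in $\per(\Gamma_i,\Gamma)$. The localising subcategory of $D(\Gamma_i,\Gamma)$ generated by $K\otimes\Gamma$ contains all $K$-$\Gamma$-bimodules. So it contains $\Gamma$ by \ref{nillem}, and (F3) gives $\Gamma\in\thick(K\otimes\Gamma)$. This membership is witnessed by finitely many triangles and retractions. Since $\per(\Gamma_i,\Gamma)\simeq\varinjlim_j\per(\Gamma_i,\Gamma_j)$, it holds at some finite stage.
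\end{proof}

Write $\Def^{\mathrm{per}}\subseteq\Def$ for the components consisting of perfect bimodules.

\begin{thm}\label{perfect}
Let $X\in\per(A,K)$. Then both of the maps
$$\Def_A(X)(\Gamma)\longleftarrow\varinjlim_i\Def^{\mathrm{per}}_A(X)(\Gamma_i)\xrightarrow{\ \theta\ }\varinjlim_i\Map_{K^\op/}(\Gamma_i^!,E)$$
are equivalences.
\end{thm}
\begin{proof}
Every deformation of $X$ over $\Gamma$ is perfect by \ref{nildescent}(2), and $\per(A,\Gamma)\simeq\varinjlim_i\per(A,\Gamma_i)$ by (F3). Cores and fibres commute with filtered colimits, so the left map is an equivalence.

For the right map, consider $\Phi_i\coloneqq-\otimes_{\Gamma_i}K:D(A,\Gamma_i)\to D(A\otimes\Gamma_i^!)$. Put $K^\vee\coloneqq\Hom_{\Gamma_i}(K,\Gamma_i)$. As $K$ is perfect over $\Gamma_i$, we have $\Phi_i\simeq\Hom_{\Gamma_i^\op}(K^\vee,-)$. So $\Phi_i$ has a left adjoint $K^\vee\otimes_{\Gamma_i^!}-$, which is fully faithful because $K^\vee\otimes_{\Gamma_i}K\simeq\Gamma_i^!$. Hence $\Phi_i$ is a Verdier localisation. In other words it is essentially surjective, and precomposition with it identifies exact functors on its target with exact functors on its source which annihilate $\ker\Phi_i$.

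Let $\mathcal Q_i\subseteq D(A\otimes\Gamma_i^!)$ be the full subcategory of modules which are perfect over $A$. Since $\Phi_i(A\otimes\Gamma_i)\simeq A\otimes K$, the functor $\Phi_i$ sends $\per(A,\Gamma_i)$ into $\mathcal Q_i$. Choose $j$ as in \ref{stage} and put $b\coloneqq-\otimes_{\Gamma_i}\Gamma_j$. For every $M\in D(A,\Gamma_i)$ we then have
$$b(M)\in\thick\big(\Phi_i(M)\otimes\Gamma_j\big)\subseteq D(A,\Gamma_j).$$
This has two consequences. Firstly, $b$ annihilates $\ker\Phi_i$, so that $b\simeq\Psi\Phi_i$ for an exact functor $\Psi$. Secondly, $\Psi$ sends $\mathcal Q_i$ into $\per(A,\Gamma_j)$. By the universal property, the equivalence $\Phi_jb\simeq\mathrm{res}\circ\Phi_i$ is induced by an equivalence $\Phi_j\Psi\simeq\mathrm{res}$. So $\Psi$ is a diagonal filler, compatible with the given homotopy, in the square
$$\begin{tikzcd}
\per(A,\Gamma_i)\ar[r,"b"]\ar[d,"\Phi_i"']&\per(A,\Gamma_j)\ar[d,"\Phi_j"]\\
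\mathcal Q_i\ar[r,"\mathrm{res}"']\ar[ur,"\Psi"]&\mathcal Q_j.
\end{tikzcd}$$
It follows that $\varinjlim_i\per(A,\Gamma_i)^\simeq\to\varinjlim_i\mathcal Q_i^\simeq$ is an equivalence. Indeed, a lifting problem against $\partial\Delta^n\to\Delta^n$ is defined at some stage $i$, and $\Psi$ solves it at stage $j$.

Finally, take fibres over $X\in D(A,K)^\simeq$. Since $K$ is perfect over $\Lambda$, the module $X$ is perfect over $A$. So by (F1) the fibre of $\mathcal Q_i^\simeq$ is the whole of $\Map_{K^\op/}(\Gamma_i^!,E)$.
\end{proof}

\subsection{Self-small modules}

We now work over $k$, where the approximations can be made explicit. Let $\Gamma$ be a nilpotent augmented dga, and let $C$ run over the finite-dimensional coaugmented sub-dg-coalgebras of $B\Gamma$. The pro-Artinian completion of $\Omega C$ is $B^\sharp(C^*)$, so \eqref{translate} gives $\Mappro(\Bnu E,\widehat{\Omega C})\simeq\Map(C^*,E)$.

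\begin{cor}\label{field}
Let $X$ be a perfect $A$-module. There is a natural equivalence
$$\varinjlim_C\Map(C^*,E)\simeq\Def_A(X)(\Gamma).$$
A map $\Gamma^!\to E$ lies in the essential image of $\theta$ if and only if it factors, up to homotopy, through one of the quotients $\Gamma^!\simeq(B\Gamma)^*\to C^*$.
\end{cor}
\begin{proof}
We have $\Gamma\simeq\Omega B\Gamma\cong\varinjlim_C\Omega C$. Each $C$ is finite-dimensional and conilpotent, so $\Omega C$ is built from $k$ by attaching finitely many cells, and is compact. The quasi-isomorphism $C\to B\Omega C$ gives $(\Omega C)^!\simeq C^*$, naturally in $C$. Now apply \ref{perfect}. The second claim follows from the naturality of $\theta$ along the maps $\Omega C\to\Gamma$.
\end{proof}

Let $X$ be any $A$-module. Let $P$ be the free $E^\op$-module of rank one, so that $\End_{E^\op}(P)\simeq E$. The functor $F\coloneqq X\otimes_{E^\op}-:D(E^\op)\to D(A)$ sends $P$ to $X$. Using \ref{field}, it induces a natural map
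$$\eta:\varinjlim_C\Map(C^*,E)\simeq\Def_{E^\op}(P)(\Gamma)\to\Def_A(X)(\Gamma).$$

\begin{thm}\label{selfsmall}
The map $\eta$ is an equivalence for every nilpotent augmented dga $\Gamma$ if and only if $X$ is self-small.
\end{thm}
\begin{proof}
Suppose that $X$ is self-small, and choose $V$ large for $\Gamma$. The functor $F$ induces a map $\End_{E^\op}(P\otimes V)\to\End_A(X\otimes V)$ of algebras under $R$. On underlying complexes this is
$$\Hom_k(V,E\otimes V)\to\Hom_k\big(V,\Hom_A(X,X\otimes V)\big),$$
which is a quasi-isomorphism. So $\eta$ is an equivalence, by \ref{main} and the naturality of $\theta_V$ under $F$.

Conversely, let $W$ be a graded vector space and let $\Gamma=k\oplus W$ be the trivial square-zero extension. Reduction along $\Gamma\to k$ is conservative, so an endomorphism of $X\otimes\Gamma$ lifting the identity of $X$ is invertible. Hence the loop space of $\Def_A(X)(\Gamma)$ at the trivial deformation is the fibre over the identity of
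$$\Map_{D(A)}(X,X\otimes\Gamma)\to\Map_{D(A)}(X,X),$$
which is $\Map_{D(A)}(X,X\otimes W)$. The same applies to $P$. So $\pi_1(\eta)$ is the canonical map $H^0(E\otimes W)\to H^0\Hom_A(X,X\otimes W)$. If it is bijective for all $W$, then shifting $W$ shows that $X$ is self-small.
\end{proof}

\begin{rmk}
Take $A=X=k$ and $\Gamma=k[\varepsilon]/\varepsilon^2$ with $|\varepsilon|=1$. This is the example used in \cite[\S5.3]{Boo22} to exclude nonconnective bases: there is a Maurer--Cartan element $\lambda\varepsilon$ for each $\lambda\in k$, but only one deformation. Here the algebras $C^*$ are $k[x]/x^n$ with $|x|=0$. The assignment $x\mapsto\lambda$ is defined on them only when $\lambda=0$, in agreement with \ref{field}.
\end{rmk}

\section{Failure of prorepresentability}

In this section we work over $k$, and restrict deformation functors to connective Artinian local dgas. We show that $\mathcal P_V$ cannot be replaced by pro-Artinian dgas in \ref{rep}, and that the Ext algebra does not detect this failure.

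\subsection{A first-order example}

\begin{lem}\label{fmp}
If $\Def_A(X)\simeq\Mappro(P,-)$ for some pro-Artinian dga $P$, then $\theta$ is an equivalence.
\end{lem}
\begin{proof}
By (F4), the source and target of $\theta$ both have the form $\Map_{/k}((-)^!,G)$ for an augmented dga $G$. So both are formal moduli problems \cite[3.0.4]{Lur11}. By \ref{bounded}, $\theta$ is an equivalence on loop spaces. A formal moduli problem $F$ satisfies $F(k\oplus k[n])\simeq\Omega F(k\oplus k[n+1])$ for $n\geq0$, so $\theta$ is an equivalence on tangent spectra. It is hence an equivalence by \cite[1.2.10]{Lur11}.
\end{proof}

\begin{ex}\label{firstex}
Let $E=k[u]$, with $|u|=1$ and zero differential, and let $\Gamma=k[\varepsilon]/\varepsilon^2$ with $|\varepsilon|=0$. Then $\Gamma^!$ is free on one generator of degree $1$, so $\pi_0\Map(\Gamma^!,E)\cong H^1(E)\cong k$. The module $k$ over $k[t]/t^2$ has endomorphism dga $E$, and by \ref{bounded} all of these classes come from deformations of it. The free $E^\op$-module $P$ also has endomorphism dga $E$. By \ref{field} only the zero class comes from a deformation of $P$, because $u$ is not nilpotent.

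So $E$ does not determine the deformation functor, and by \ref{fmp} the functor $\Def_{E^\op}(P)$ is not prorepresentable. In particular \cite[Theorem A]{Boo22} is false as stated. Concretely, twisting $P\otimes\Gamma$ by $u\otimes\varepsilon$ gives the complex $\Gamma\xrightarrow{\varepsilon}\Gamma\xrightarrow{\varepsilon}\cdots$ starting in degree zero. This is quasi-isomorphic to $k$, so its derived reduction is connective and is not $P$.
\end{ex}

\subsection{An example with nilpotent Ext algebra}

We now hide the non-nilpotent class, by making it a self-map of a cone. The pattern is borrowed from stable homotopy theory, where the positive stable stems are nil but Moore spectra have periodic self-maps.

\begin{lem}\label{construction}
There is a dga $E$ with $(H^{>0}E)^4=0$ and a cocycle $x\in E^1$ with the following property. Put $\xi\coloneqq\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$. Then the dga $(M_2(E),d+[\xi,-])$ has a cocycle $v$ of degree $1$ whose cohomology class is not nilpotent.
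\end{lem}
\begin{proof}
Let $T\coloneqq k\langle y,u^{\pm1}\rangle$ be the free product of $k[y]$ and $k[u^{\pm1}]$, with $|y|=0$, $|u|=1$ and zero differential. In this proof $T$-modules are right modules. Since $u$ is a unit of degree $1$, graded $T$-modules are equivalent to modules over $T^0$, which is the free algebra on the elements $u^nyu^{-n}$ for $n\in\Z$. So every graded $T$-module has a projective resolution $0\to P_1\to P_0$.

We need two consequences of this. Firstly, every dg $T$-module $M$ is quasi-isomorphic to its cohomology: resolve $H^*(M)$, lift $P_0\to H^*(M)$ to $M$, and extend over the cone of $P_1\to P_0$. Secondly, call a morphism in the derived category a ghost if it is zero on cohomology. A ghost out of $M$ factors through $P_1[1]$, and a ghost out of $P_1[1]$ is zero. Hence a composite of two ghosts is zero.

Let $N$ be the graded module with basis $e_m,f_m$ in each degree $m\in\Z$, and action
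$$e_mu=e_{m+1},\qquad f_mu=f_{m+1},\qquad e_0y=f_0,$$
where $y$ kills all other basis vectors. An endomorphism $\phi$ of $N$ of degree $n$ commutes with $u$, so it has the form
$$\phi(e_m)=\alpha e_{m+n}+\gamma f_{m+n},\qquad\phi(f_m)=\beta e_{m+n}+\delta f_{m+n}.$$
Suppose that $n\neq0$. Then $\phi(f_0)=\phi(e_0)y=0$, so $\beta=\delta=0$. Also $\alpha f_0=\phi(e_{-n})y=\phi(e_{-n}y)=0$. So any two endomorphisms of nonzero degree compose to zero.

Let $E$ be the strict endomorphism dga of a cofibrant resolution $\tilde N$ of $N$. We have shown that a product of two classes in $H^{>0}E$ is a ghost. So a product of four is zero.

Let $\nu$ be the degree $1$ endomorphism of $N$ given by $e_m\mapsto f_{m+1}$ and $f_m\mapsto0$, and let $x\in E^1$ represent it. Then $Q\coloneqq(\tilde N\oplus\tilde N,d+\xi)$ is a cofibrant model for the cone of $\nu:N[-1]\to N$, and its endomorphism dga is $(M_2(E),d+[\xi,-])$. We have $H^*(Q)\cong\operatorname{coker}\nu\oplus\ker\nu$. This module is nonzero and is annihilated by $y$. So multiplication by $u$ is a $T$-linear automorphism of $H^*(Q)$ of degree $1$. Since $Q\simeq H^*(Q)$, it is induced by a cocycle $v$, whose class cannot be nilpotent.
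\end{proof}

\begin{thm}\label{nogo}
Let $E$ be as in \ref{construction}, and let $E'\coloneqq H^*(E)$ with zero differential. Let $X$ and $X'$ be the free modules of rank one over $A\coloneqq E^\op$ and $A'\coloneqq(E')^\op$. Then $\Def_{A'}(X')$ is prorepresented by $\Bnu E'$, but $\Def_A(X)$ is not prorepresented by any pro-Artinian dga.
\end{thm}
\begin{proof}
Let $\Gamma$ be connective Artinian local. The dga $\Gamma^!\simeq\Omega(\Gamma^*)$ is cofibrant and generated in positive degrees. So every map $\Gamma^!\to E'$ is represented by a strict map, which kills all words of length at least four in the generators. It therefore factors through $C^*$, where $C\subseteq B\Gamma$ is spanned by the words of length at most three. By \ref{field} and \ref{bounded}, $\theta$ is an equivalence for $X'$. The first claim follows from \eqref{translate}.

For the second claim, take the ungraded algebra
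$$\Gamma\coloneqq k\langle s,t\rangle/(s^2,t^2,tst),$$
which has basis $1,s,t,st,ts,sts$. For degree $1$ elements $x,v_{11},v_{12},v_{21},v_{22}$ of any dga, the Maurer--Cartan equation for
$$x\otimes s+v_{21}\otimes t+v_{11}\otimes st+v_{22}\otimes ts+v_{12}\otimes sts$$
reads
$$dx=dv_{21}=0,\qquad dv_{11}=-xv_{21},\qquad dv_{22}=-v_{21}x,\qquad dv_{12}=-xv_{22}-v_{11}x.$$
Thus $\Gamma^!$ is the semifree dga on five such generators. In matrix form, with $v=(v_{ij})$, the equations say that $d\xi=0$ and $dv+\xi v+v\xi=0$. So they define a perfect right $\Gamma^!$-module $Q_0\coloneqq(\Gamma^!\oplus\Gamma^!,d+\xi)$ with an endomorphism $v_0$ of degree $1$.

The elements supplied by \ref{construction} define a map $f:\Gamma^!\to E$, and the base change of $v_0$ along $f$ is not nilpotent. Suppose that $f$ factored up to homotopy through a finite-dimensional dga $G$. The endomorphism dga of the perfect module $Q_0\otimes_{\Gamma^!}G$ has finite-dimensional cohomology. So $v_0$ would become nilpotent over $G$ for degree reasons, and hence also over $E$, which is a contradiction. By \ref{field}, $f$ is not in the essential image of $\theta$. Now apply \ref{fmp}.
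\end{proof}

\section{The universal prodeformation}

In this section we work over $k$. We let $A$ be any augmented dga, and deform the one-dimensional module $k$. We use the model $E=(BA)^*$ for its endomorphism dga.

\subsection{Universal elements}

As in \cite[\S7.1]{Boo22}, the space of \textbf{framed prodeformations} over a pro-Artinian dga $\Gamma=\{\Gamma_\alpha\}$ is the homotopy limit of the spaces $\Def^\fr_A(k)(\Gamma_\alpha)$. A strict map $f:B^\sharp E\to\Gamma_\alpha$ is a Maurer--Cartan element of $\bar E\otimes\mathfrak m_\alpha$, where $\bar E$ and $\mathfrak m_\alpha$ are the augmentation ideals. Adding it to the differential on a resolution of $k$, tensored with $\Gamma_\alpha$, gives the \textbf{twist} of $k$ by $f$. The \textbf{universal framed prodeformation} is the family of twists associated to the identity of $B^\sharp E$ \cite[\S7.2]{Boo22}. For connective $A$ in characteristic zero, part (2) of the next theorem is \cite[Conjecture 7.2.4]{Boo22}.

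\begin{thm}\label{universal}
Let $A$ be an augmented dga over any field.
\begin{enumerate}
\item For every pro-Artinian dga $\Gamma$, connective or not, there is a natural equivalence from $\Mappro(B^\sharp E,\Gamma)$ to the space of framed prodeformations of $k$ over $\Gamma$. On strict maps it is given by twisting.
\item The universal framed prodeformation is obtained by base change from the $A$-$E^!$-bimodule $E^!$.
\end{enumerate}
\end{thm}
\begin{proof}
For Artinian $\Gamma_\alpha$, the algebra $\bar E\otimes\mathfrak m_\alpha$ is the convolution algebra of linear maps $\overline{BA}\to\mathfrak m_\alpha$. So strict maps $B^\sharp E\to\Gamma_\alpha$ correspond naturally to twisting cochains $\pi:BA\to\Gamma_\alpha$, and hence to strict augmented maps $\Omega BA\to\Gamma_\alpha$. In other words, $B^\sharp E$ is the pro-Artinian completion of the cofibrant resolution $\tilde A\coloneqq\Omega BA$ of $A$. The completion map $c:\tilde A\to\varprojlim B^\sharp E=E^!$ is the biduality map, through which $A$ acts on $E^!$.

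The strict limit $\varprojlim\Gamma_\alpha\cong(\varinjlim\Gamma_\alpha^*)^*$ is also the homotopy limit, because filtered colimits and linear duals are exact. Hence (F4) and \ref{framed} give equivalences
$$\Mappro(B^\sharp E,\Gamma)\simeq\Map_{/k}(A,\varprojlim\Gamma_\alpha)\simeq\operatorname*{holim}_\alpha\Def^\fr_A(k)(\Gamma_\alpha).$$
The composite sends $f$ to the family of bimodules $\Gamma_\alpha$, with $\tilde A$ acting through $f_\alpha c$. For the identity of $B^\sharp E$ this is the family $E^!\otimes_{E^!}\Gamma_\alpha$.

For both claims, it remains to identify these bimodules with the twists. We use strict models. Resolve $k$ by the bar resolution $A\otimes_\tau BA$, on which $E$ acts through the coaction of $BA$. The twist by $f_\alpha$ is then the two-sided twisted tensor product
$$A\otimes_\tau BA\otimes_\pi\Gamma_\alpha\;\cong\;A\otimes_{\tilde A}\big(\tilde A\otimes_\iota BA\otimes_\iota\tilde A\big)\otimes_{\tilde A}\Gamma_\alpha,$$
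where $\tau:BA\to A$ and $\iota:BA\to\tilde A$ are the canonical twisting cochains. The bracketed term is the standard cofibrant resolution of the diagonal $\tilde A$-bimodule. Since $\tilde A\to A$ is a quasi-isomorphism, the twist is therefore quasi-isomorphic to $\Gamma_\alpha$, with $\tilde A$ acting through $f_\alpha c$. This zigzag is strictly natural in $(\Gamma_\alpha,f_\alpha)$. It also respects the framing, which is given by $\gamma\mapsto1\otimes1\otimes\gamma$.
\end{proof}

\subsection{The derived quotient}

Let $e\in H^0(A)$ be an idempotent. The derived quotient $A/^{\mathbb L}AeA$ is the derived localisation of $A$ at $1-e$ \cite{BCL18}. For any dga $T$, the map $\Map(A/^{\mathbb L}AeA,T)\to\Map(A,T)$ is the inclusion of the components on which $e$ vanishes in $H^0(T)$. The following is \cite[Theorem C]{Boo22} without its finiteness hypotheses.

\begin{cor}
Suppose that $e$ acts as zero on $k$. For every nilpotent augmented dga $\Gamma$ there is a natural equivalence $\Def^\fr_A(k)(\Gamma)\simeq\Map_{/k}(A/^{\mathbb L}AeA,\Gamma)$.
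\end{cor}
\begin{proof}
An augmented map $A\to\Gamma$ sends $e$ to an idempotent $e'\in H^0(\Gamma)$ with $e'\Gamma\otimes_\Gamma k=0$. Reduction is conservative by \ref{nildescent}(1), so $e'=0$. Hence $\Map_{/k}(A/^{\mathbb L}AeA,\Gamma)\simeq\Map_{/k}(A,\Gamma)$, and we conclude by \ref{framed}.
\end{proof}

\end{document}
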